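\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ru}{\mathrm{U}}
\newcommand{\sij}{\mathrm{ps}\text{-}\mathrm{IJ}}
\newcommand{\hsij}{\widehat{\sij}}
\newcommand{\pto}{\xrightarrow{p}}
\DeclareMathOperator{\ave}{ave}

\title{\bf A Short Proof of the Consistency of the Infinitesimal Jackknife for Generalized U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinitesimal jackknife is a standard way to attach a standard error to a subsampled ensemble such as a random forest. Peng, Mentch and Stefanski gave a consistency theorem for it that allows a randomized kernel of growing order, evaluated on only some of the subsamples. Their proof expands the kernel into Hoeffding components of every order and computes the contribution of each. We give a proof in which the kernel is not decomposed at all. The key estimate is the Cauchy--Schwarz inequality on a block of twice the subsample size, followed by an average over blocks. The original proof also uses two conditions that its statement omits: a vanishing subsampling fraction and a law of large numbers for the squared first projection. We show that, under the stated hypotheses, consistency holds if and only if both conditions do.
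\end{abstract}

\section{Introduction}

Many estimators in current use are averages of a base procedure over resamples of the data. Given i.i.d.\ observations $X_1,\dots,X_n$, one evaluates a statistic $s$ on many resamples and reports the mean. Since each evaluation may be expensive, it is desirable to estimate the variance of this mean from the evaluations already made. Efron \cite{Efron2014} showed that the infinitesimal jackknife (IJ) of Jaeckel \cite{Jaeckel} does this for bootstrap samples, and Wager, Hastie and Efron \cite{WHE} applied the formula to random forests.

When the resamples are subsamples of size $k$, the ensemble is a U-statistic that may be randomized, incomplete and of growing order \cite{MH,PCM}. Wager and Athey \cite{WA} studied the consistency of Efron's formula for forests built on all subsamples. Peng, Mentch and Stefanski \cite{PMS} named the formula the pseudo infinitesimal jackknife ($\sij$) in this setting. Their main result is its consistency for complete and incomplete generalized U-statistics \cite[Theorems 6 and 7]{PMS}.\footnote{Theorem numbers and comments on hypotheses refer to the arXiv version of June 2021.} More recently, Juergens \cite{Juergens} obtained analogous results for the ordinary and delete-$d$ jackknife.

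These three analyses rest on the H-decomposition \cite{Hoeffding1948,ES}. In \cite{PMS} it is substituted into the estimator, the binomial coefficients of each order are collected, and the resulting series is compared with the variance of the kernel. The decomposition is then extended to handle the randomization, and applied to a modified kernel to handle the selection of subsamples. Li \cite{Li} works directly with the covariance matrix of the inclusion indicators, but assumes that the base procedure is itself asymptotically linear. The theorem of \cite{PMS} allows base procedures that are far from linear.

In this paper we prove that theorem without decomposing the kernel. We use two known devices. One is the Cauchy--Schwarz argument by which Soloff, Barber and Willett \cite{SBW} proved that bagging is stable. The other is Hoeffding's averaging over disjoint blocks \cite{Hoeffding1963}, which Chen and Kato \cite{CK} also use, with one observation held fixed, to estimate the first projection. Applied directly to the full sample, neither is strong enough. Our contribution is to apply the first inside blocks of size $2k$ and the second across these blocks, so that the two gains multiply. The same estimate, together with the Efron--Stein argument \cite{ES}, determines the variance of the U-statistic to first order. All of these steps are proved below.

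Section \ref{sec:background} defines the estimators. Section \ref{sec:main} states the theorem and the one lemma behind it, and explains why two conditions left implicit in \cite{PMS} cannot be omitted. The whole consistency proof is in Appendix \ref{app:main}. Appendix \ref{app:conditions} proves the converse and two side remarks.

\section{Background of the Pseudo Infinitesimal Jackknife}
\label{sec:background}

Let $X_1,\dots,X_n$ be i.i.d., and let $s(x_1,\dots,x_k;\omega)$ be a real-valued, square-integrable kernel that is symmetric in its first $k$ arguments. Both $k$ and $s$ may depend on $n$. We take $2\le k\le n$; the case $k=1$ is covered in Remark \ref{rem:one}. The letter $S$ always denotes a $k$-element subset of $[n]=\{1,\dots,n\}$. Put $s_S=s((X_j)_{j\in S};\omega_S)$, where the $\omega_S$ are i.i.d.\ and independent of the data, and write
\[
\theta=\E[s_S],\qquad \zeta_k=\V(s_S),\qquad
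g_i=\E[s_S\mid X_i]-\theta\quad(i\in S),\qquad \zeta_1=\E[g_i^2].
\]
The variables $g_1,\dots,g_n$ are i.i.d.\ with mean zero. Their variance $\zeta_1$ is called $\zeta_{1,\omega}$ in \cite{PMS}, and it is assumed positive whenever we divide by it. Set $\sigma^2=k^2\zeta_1/n$.

Writing $\ave$ for the arithmetic mean, the complete generalized U-statistic and its variance estimator are
\[
\ru=s_0=\ave\{s_S:S\subseteq[n]\},\qquad
e_i=\ave\{s_S:i\in S\},\qquad
\sij=\frac{k^2}{n^2}\sum_{i=1}^n(e_i-s_0)^2 .
\]
In the incomplete case, $s_S$ is computed only if $\rho_S=1$. Here the $\rho_S$ are i.i.d.\ Bernoulli variables with mean $p=N/\binom nk\in(0,1]$, independent of everything else. The estimator of \cite{PMS} is then
\[
\hat s_0=\frac1N\sum_S\rho_Ss_S,\qquad
\hat e_i=\frac{n}{Nk}\sum_{S\ni i}\rho_Ss_S,\qquad
\hsij=\frac{k^2}{n^2}\sum_{i=1}^n(\hat e_i-\hat s_0)^2 .
\]
For $p=1$ it coincides with $\sij$.

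\section{The Consistency of $\sij$}
\label{sec:main}

\subsection{Complete and Incomplete U-statistics}

The estimator treats $e_i-s_0$ as a proxy for the unobserved $g_i$. If the $g_i$ were known and used in its place, the ratio of the estimate to $\sigma^2$ would be
\[
Q_n=\frac{1}{n\zeta_1}\sum_{i=1}^n g_i^2 .
\]
The proof in \cite{PMS} reduces the actual ratio to $(1-k/n)^2Q_n$ and then replaces each factor by $1$. It therefore uses
\begin{equation}\label{C}
k/n\to0\qquad\text{and}\qquad Q_n\pto1. \tag{C}
\end{equation}
Both limits are automatic for a fixed kernel. For a kernel that changes with $n$, neither follows from the hypotheses printed in \cite{PMS}, and the printed statements can fail (Section \ref{sec:examples}). Juergens \cite{Juergens}, in treating the jackknife, explicitly assumes the first limit and a moment condition that implies the second.

The following theorem keeps the hypotheses and conclusions of \cite[Theorems 6 and 7]{PMS}, and proves each conclusion in every case in which it is true.

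\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{H}
\frac kn\left(\frac{\zeta_k}{k\zeta_1}-1\right)\to0. \tag{H}
\end{equation}
\begin{enumerate}
\item[(a)] We have $\sij/\V(\ru)\pto1$ if and only if \eqref{C} holds.
\item[(b)] Suppose also that $\theta$ and $\zeta_k$ are bounded and that $n/(Nk\zeta_1)\to0$. Then
\[
\hsij\Big/\Big(\frac{k^2}{n}\zeta_1\Big)\pto1
\]
if and only if \eqref{C} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:one}
The restriction $k\ge2$ is used only to ensure that two sets with a single common point share no $\omega_S$. The theorem and its proof therefore hold as written for a nonrandomized kernel with $k=1$. A randomized kernel with $k=1$ reduces to that case on taking $(X_i,\omega_{\{i\}})$ as the $i$th observation. This makes $\zeta_1=\V(s)$, which is the correct scale because $\V(\ru)=\V(s)/n$.
\end{remark}

\subsection{In-Bag and Out-of-Bag Averages}

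For $k<n$, let $\ru_{-i}=\ave\{s_S:i\notin S\}$, and let
\[
D_i=e_i-\ru_{-i}
\]
be the difference between the in-bag and out-of-bag averages for observation $i$. Since $\ru=\frac kn e_i+(1-\frac kn)\ru_{-i}$, we have
\begin{equation}\label{eq:two}
e_i-s_0=\Big(1-\frac kn\Big)D_i,\qquad \ru-\ru_{-i}=\frac kn D_i .
\end{equation}
The first identity relates $D_i$ to the variance estimator, and the second relates it to the true variance. Both are controlled by the following bound.

\begin{lemma}\label{lem:key}
If $2k\le n$, then $\E[(D_i-g_i)^2]\le 8\zeta_k/n$.
\end{lemma}

The idea is as follows. On a sample of size $2k$, the $D_i$ are essentially the coefficients in a regression of $s_S$ on $2k$ nearly uncorrelated inclusion indicators. A regression cannot explain more than the total variance, so each coefficient has mean square $O(\zeta_k/k)$. The full sample contains about $n/(2k)$ such samples that overlap only in $X_i$. Given $X_i$, they provide independent unbiased estimates of $g_i$, and averaging them reduces the mean squared error to $O(\zeta_k/n)$. This is $o(\zeta_1)$ when \eqref{H} holds and $k/n\to0$.

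\subsection{The Two Implicit Conditions}
\label{sec:examples}

In both examples below the kernel is additive, so $\zeta_k=k\zeta_1$ and \eqref{H} holds. With $N=\binom nk$, the remaining hypotheses of Theorem \ref{thm:main}(b) hold as well.

\vspace{3mm}
\noindent\textbf{Example 1: Half-Sample Means.}
Let the $X_i$ be standard normal, let $k=\lfloor n/2\rfloor$, and let $s$ be the mean of its arguments. Then $\V(\ru)=\sigma^2=1/n$ and $e_i-s_0=\frac{n-k}{k(n-1)}(X_i-\bar X)$. Thus $\sij/\sigma^2\pto1/4$, although $Q_n\pto1$.

\vspace{3mm}
\noindent\textbf{Example 2: Rare Events.}
Let the $X_i$ be uniform on $[0,1]$, let $k=\lfloor\sqrt n\rfloor$, and let $s=k^{-1}\sum_{j=1}^k\one\{x_j\le k^{-3}\}$. The kernel is bounded, $k/n\to0$, and $\zeta_1=k^{-5}(1-k^{-3})>0$. With probability at least $1-nk^{-3}\to1$, every $s_S$ is zero, and so $\sij=0$.

\vspace{3mm}
The condition on $Q_n$ is nevertheless mild, and the condition on $k/n$ can be relaxed by rescaling the estimator.

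\begin{remark}\label{rem:lind}
The limit $Q_n\pto1$ follows from the Lindeberg condition
\[
\zeta_1^{-1}\,\E\big[g_1^2\,\one\{g_1^2>\epsilon n\zeta_1\}\big]\to0\qquad\text{for every }\epsilon>0 .
\]
Given \eqref{H} and $k/n\to0$, this condition holds automatically for uniformly bounded kernels whose variance stays away from zero.
\end{remark}

\begin{remark}\label{rem:corr}
The confidence interval in \cite[Corollary 1]{PMS} multiplies the variance estimator by $n^2/(n-k)^2$. With this factor, both consistency statements in Theorem \ref{thm:main} hold whenever $\limsup k/n<1$ and $Q_n\pto1$.
\end{remark}

\section{Discussion}

The consistency of the pseudo infinitesimal jackknife comes down to one fact: the in-bag average minus the out-of-bag average estimates $g_i$ with mean squared error at most $8\zeta_k/n$. This bound replaces the order-by-order calculations for both the estimator and $\V(\ru)$. Randomized kernels need no separate argument, and incomplete sampling adds a single Bernoulli variance. The proof also gives an explicit finite-sample bound, inequality \eqref{eq:finite}, under second moments alone.

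We have not tried to optimize the constant $8$. The argument also does not recover the exact bias formulas in \cite[Theorems 4 and 5]{PMS}, which are expressed through the H-decomposition and are not needed for consistency.

\appendix

\section{Proofs for the Consistency of $\sij$}
\label{app:main}

\noindent\textbf{Proof of Lemma \ref{lem:key}:}
For $M\subseteq[n]$ of size $m>k$ and $i\in M$, define
\[
D_i(M)=\ave\{s_S:S\subseteq M,\ i\in S\}-\ave\{s_S:S\subseteq M,\ i\notin S\}.
\]
Then $D_i([n])=D_i$, and $\E[D_i(M)\mid X_i]=(\theta+g_i)-\theta=g_i$.

\vspace{2mm}
\noindent\emph{Within a block.}
Hold all the values $s_S$ fixed, and let $*$ refer to a uniformly random choice of $S\subseteq M$. The indicators $w_j=\one\{j\in S\}$, $j\in M$, have variance $v=\frac km(1-\frac km)$. They are exchangeable and their sum is constant, so distinct ones have covariance $-v/(m-1)$, and the numbers
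\[
c_j=\cov_*(s_S,w_j)=vD_j(M)
\]
sum to zero. Hence $L=\sum_jc_jw_j$ satisfies $\cov_*(s_S,L)=\sum_jc_j^2$ and $\V_*(L)=\frac{mv}{m-1}\sum_jc_j^2$. The Cauchy--Schwarz inequality gives
\[
v^2\sum_{j\in M}D_j(M)^2=\sum_{j\in M}c_j^2\le\frac{mv}{m-1}\V_*(s_S)\le\frac{mv}{m-1}\E_*[(s_S-\theta)^2].
\]
The $m$ variables $D_j(M)$ are identically distributed, so taking expectations yields
\begin{equation}\label{eq:block}
\E[D_i(M)^2]\le\frac{\zeta_k}{(m-1)v}.
\end{equation}
For $m=2k$ the right side is $4\zeta_k/(2k-1)$.

\vspace{2mm}
\noindent\emph{Across blocks.}
Let $b=\lfloor(n-1)/(2k-1)\rfloor\ge1$, so that $n\le(b+1)(2k-1)\le2b(2k-1)$. Take sets $M_1,\dots,M_b\subseteq[n]$ of size $2k$ that contain $i$ and are otherwise disjoint, and put $\bar D=b^{-1}\sum_lD_i(M_l)$. Since $k\ge2$, no $S$ lies in two of these sets. Given $X_i$, the $D_i(M_l)$ are therefore independent, each with mean $g_i$. By \eqref{eq:block},
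\[
\E[(\bar D-g_i)^2]=\frac1b\,\E\big[\V(D_i(M_1)\mid X_i)\big]\le\frac{4\zeta_k}{b(2k-1)}\le\frac{8\zeta_k}{n}.
\]
Now $\bar D$ puts total weight $1$ on the $s_S$ with $i\in S$ and total weight $-1$ on the others. Averaging over all choices of $(M_1,\dots,M_b)$ makes the weights equal within each of these two classes, by symmetry. The average of $\bar D$ over these choices is thus $D_i$, and Jensen's inequality completes the proof. \hfill$\blacksquare$

\vspace{5mm}
\noindent\textbf{Proof of Theorem \ref{thm:main}, sufficiency of \eqref{C}:}
By \eqref{H} and $k/n\to0$, we have $2k\le n$ for large $n$ and $\zeta_k/(n\zeta_1)\to0$. We treat both parts together, taking $p=1$ in part (a).

\vspace{2mm}
\noindent\emph{The estimator.}
Given the data and the $\omega_S$,
\[
\hat e_i-\hat s_0=\frac n{Nk}\sum_S\rho_S\Big(\one\{i\in S\}-\frac kn\Big)s_S
\]
is a sum of independent terms, and its conditional mean is $e_i-s_0$. Since $\sum_S(\one\{i\in S\}-\frac kn)^2=\binom nk\frac kn(1-\frac kn)$, its conditional variance has expectation
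\begin{equation}\label{eq:mu}
\mu=(1-p)\Big(1-\frac kn\Big)\frac{n}{Nk}\,(\zeta_k+\theta^2).
\end{equation}
We have $\mu=0$ in part (a) and $\mu/\zeta_1\to0$ in part (b). By \eqref{eq:two} and Lemma \ref{lem:key},
\begin{equation}\label{eq:coord}
\E\Big[\Big(\hat e_i-\hat s_0-\Big(1-\frac kn\Big)g_i\Big)^2\Big]
=\mu+\Big(1-\frac kn\Big)^2\E[(D_i-g_i)^2]\le\mu+\frac{8\zeta_k}{n}.
\end{equation}
After division by $\sqrt{n\zeta_1}$, the vectors $(\hat e_i-\hat s_0)_{i\le n}$ and $(g_i)_{i\le n}$ have Euclidean norms $(\hsij/\sigma^2)^{1/2}$ and $Q_n^{1/2}$. The triangle inequality therefore gives
\begin{equation}\label{eq:finite}
\E\Big[\Big(\big(\hsij/\sigma^2\big)^{1/2}-\Big(1-\frac kn\Big)Q_n^{1/2}\Big)^2\Big]
\le\frac{\mu}{\zeta_1}+\frac{8\zeta_k}{n\zeta_1}.
\end{equation}
The right side tends to zero, so \eqref{C} implies $\hsij/\sigma^2\pto1$. This proves (b). For (a) it remains to show that $\V(\ru)/\sigma^2\to1$.

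\vspace{2mm}
\noindent\emph{The true variance.}
Since $\cov(\ru,\sum_ig_i)=k\zeta_1$ and $\V(\sum_ig_i)=n\zeta_1$, the Cauchy--Schwarz inequality gives $\V(\ru)\ge\sigma^2$.

For the upper bound, let $\mathcal F_i$ be generated by $X_1,\dots,X_i$ and the $\omega_S$ with $S\subseteq[i]$, with $\mathcal F_0$ trivial. Let $\Pi_i$ be the orthogonal projection $\E[\,\cdot\mid\mathcal F_i]-\E[\,\cdot\mid\mathcal F_{i-1}]$. The variables added at step $i$ are independent of $(\mathcal F_{i-1},\ru_{-i})$, so $\Pi_i\ru_{-i}=0$. By \eqref{eq:two}, $\Pi_i\ru=\frac kn\Pi_iD_i$. Using the orthogonality of martingale increments and then $\E[D_1\mid X_1]=g_1$, we obtain
\begin{equation}\label{eq:var}
\V(\ru)=\sum_{i=1}^n\E[(\Pi_i\ru)^2]\le\frac{k^2}{n}\E[D_1^2]
=\sigma^2\left(1+\frac{\E[(D_1-g_1)^2]}{\zeta_1}\right).
\end{equation}
By Lemma \ref{lem:key}, the last fraction is at most $8\zeta_k/(n\zeta_1)\to0$. \hfill$\blacksquare$

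\section{Proofs and Calculations for the Implicit Conditions}
\label{app:conditions}

\noindent\textbf{Proof of Theorem \ref{thm:main}, necessity of \eqref{C}:}
Suppose that the ratio in (a) or (b) tends to $1$ in probability, again taking $p=1$ in (a). The derivations of \eqref{eq:block}, \eqref{eq:mu} and $\V(\ru)\ge\sigma^2$ did not use $2k\le n$. From \eqref{eq:two} and \eqref{eq:block} with $M=[n]$,
\[
\E[(e_i-s_0)^2]\le\frac{n-k}{n-1}\cdot\frac{\zeta_k}{k}.
\]
This also holds for $k=n$, when $e_i=s_0$. The ratio in question thus has expectation at most
\[
\frac{n-k}{n-1}\cdot\frac{\zeta_k}{k\zeta_1}+\frac{\mu}{\zeta_1}.
\]
If $k/n\to\kappa>0$ along a subsequence, then \eqref{H} gives $\zeta_k/(k\zeta_1)\to1$ along it, and the bound tends to $1-\kappa<1$. This contradicts Fatou's lemma, so $k/n\to0$.

It follows that the right side of \eqref{eq:finite} tends to zero and, by \eqref{eq:var}, that $\V(\ru)/\sigma^2\to1$. In either part we then have $\hsij/\sigma^2\pto1$, and \eqref{eq:finite} gives $Q_n\pto1$. \hfill$\blacksquare$

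\vspace{5mm}
\noindent\textbf{Calculations for Remark \ref{rem:lind}:}
Let $Y_i=g_i^2/\zeta_1$, so that $\E[Y_i]=1$. The average of the $Y_i\one\{Y_i\le\epsilon n\}$ has variance at most $\epsilon$. Hence
\[
\E|Q_n-1|\le\sqrt\epsilon+2\,\E[Y_1\one\{Y_1>\epsilon n\}],
\]
and we let $n\to\infty$ and then $\epsilon\to0$. For the second claim, $\zeta_k/(n\zeta_1)\to0$ forces $n\zeta_1\to\infty$. Since $g_1$ is uniformly bounded, the indicator in the Lindeberg condition vanishes for large $n$. \hfill$\blacksquare$

\vspace{5mm}
\noindent\textbf{Calculations for Remark \ref{rem:corr}:}
The kernel $r_S=s_S-\theta-\sum_{j\in S}g_j$ has variance $\zeta_k-k\zeta_1$ and satisfies $\E[r_S\mid X_j]=0$ for all $j$. Let $D_i^r$ be its in-bag minus out-of-bag difference. Then
\[
D_i-g_i=D_i^r-\frac1{n-1}\sum_{j\ne i}g_j,
\]
and the two terms are uncorrelated. Bound $\E[(D_i^r)^2]$ by Lemma \ref{lem:key} if $2k\le n$, and by \eqref{eq:block} with $M=[n]$ if $n/2<k<n$. In both cases
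\[
\E[(D_i-g_i)^2]\le\frac{8(\zeta_k-k\zeta_1)}{n-k}+\frac{\zeta_1}{n-1},
\]
which is $o(\zeta_1)$ under \eqref{H} when $\limsup k/n<1$. The equality in \eqref{eq:coord} now shows that $\frac n{n-k}(\hat e_i-\hat s_0)-g_i$ has mean square $o(\zeta_1)$. As in \eqref{eq:finite}, it follows that $\frac{n}{n-k}(\hsij/\sigma^2)^{1/2}-Q_n^{1/2}\pto0$. Finally, \eqref{eq:var} holds for every $k<n$ and, with $\V(\ru)\ge\sigma^2$, gives $\V(\ru)/\sigma^2\to1$. \hfill$\blacksquare$

\end{document}
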